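\documentclass[leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\title[An elementary solution of a problem of Pichorides]
{An elementary solution of a problem of Pichorides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a lacunary sequence of positive integers with ratio $\rho_\Lambda\in(1,2)$ and let $1<p<2$. Bakas proved that the associated Littlewood-Paley square function has norm $O\big((p-1)^{-1}(\rho_\Lambda-1)^{-1/2}\big)$ on the analytic Hardy space $H^p_A(\T)$ and norm $O\big((p-1)^{-3/2}(\rho_\Lambda-1)^{-1/2}\big)$ on $L^p(\T)$. We obtain both estimates, with explicit constants, from one short argument that uses only the Poisson kernel, the Cauchy-Schwarz inequality and integration by parts. The argument also covers finite unions of lacunary sequences and higher-dimensional tori.
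\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Lambda=(\lambda_j)_{j\ge0}$ be a strictly increasing sequence of positive integers and put $\lambda_{-1}:=0$. The Littlewood-Paley projections and the square function of $f\in L^1(\T)$ are
$$
\Delta_jf(x):=\sum_{\lambda_{j-1}\le|n|<\lambda_j}\widehat f(n)e^{inx},
\qquad
S^{(\Lambda)}(f):=\Big(\sum_{j\ge0}|\Delta_jf|^2\Big)^{1/2}.
$$
The sequence is called lacunary if its ratio $\rho_\Lambda:=\inf_{j\ge0}\lambda_{j+1}/\lambda_j$ exceeds $1$. In that case $S^{(\Lambda)}$ is bounded on $L^p(\T)$ for $1<p<\infty$, by the theorem of Littlewood and Paley; see \cite[Chapter XV]{Zygmund}.

The growth of the norm as $p\to1^+$ was found in 1989 by Bourgain \cite{Bourgain}: for the dyadic sequence its order is $(p-1)^{-3/2}$. In 1992, Pichorides \cite{Pichorides} used factorisation to show that the order drops to $(p-1)^{-1}$ on the analytic Hardy space $H^p_A(\T)$. His argument gives a constant $O((\rho_\Lambda-1)^{-2})$ as $\rho_\Lambda\to1^+$, and it left open the correct dependence on the ratio. In 2019, Bakas \cite{Bakas} settled this problem by proving the following theorem, with an unspecified absolute constant in place of $240$.

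\begin{theo}\label{thmH}
Let $1<p<2$ and let $\Lambda$ be lacunary with $\rho_\Lambda\in(1,2)$. Then every $f\in H^p_A(\T)$ satisfies
$$
\big\|S^{(\Lambda)}(f)\big\|_p\le\frac{240}{p-1}\,(\rho_\Lambda-1)^{-1/2}\,\|f\|_p .
$$
\end{theo}

He also extended Bourgain's upper bound as follows, again with an unspecified constant.

\begin{theo}\label{thmL}
Let $1<p<2$ and let $\Lambda$ be lacunary with $\rho_\Lambda\in(1,2)$. Then every $f\in L^p(\T)$ satisfies
$$
\big\|S^{(\Lambda)}(f)\big\|_p\le\frac{168}{(p-1)^{3/2}}\,(\rho_\Lambda-1)^{-1/2}\,\|f\|_p .
$$
\end{theo}

In neither theorem can the power of $\rho_\Lambda-1$ be improved.

The proofs in \cite{Bakas} start from weak-type endpoint estimates. For Theorem \ref{thmH} they use the atomic theory of Coifman and Weiss \cite{CW}, randomisation, a vector-valued weak-type inequality for partial sums, and the interpolation theorem of Kislyakov and Xu \cite{KX}. For Theorem \ref{thmL} they use a periodic version of the work of Tao and Wright \cite{TW} and Tao's converse extrapolation theorem \cite{Tao}. A second route to Theorem \ref{thmL} in \cite{Bakas} goes through Lerner's weighted estimates \cite{Lerner}, which rest, as does Bourgain's proof, on the Chang-Wilson-Wolff inequality \cite{CWW}. Related reverse and weighted inequalities have since been studied in \cite{Xu,LiWu,LiuWang}.

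The aim of this note is to give one self-contained proof of both theorems. It needs no endpoint estimate, interpolation, maximal function or randomisation, and it assumes neither the Littlewood-Paley theorem nor the theorem of M.~Riesz.

The idea is to work in $L^2$ of the upper half-plane with the weight $v=\re F^{p-2}$, where $F$ is an analytic function whose real part majorises $|f|$. Since $F^{p-2}$ is analytic, orthogonality bounds each $\Delta_j$ on every horizontal line (Lemma \ref{line}). Since $v$ is positive and harmonic, the $j$-th block is essentially determined by the heights between $1/\lambda_j$ and $1/\lambda_{j-1}$ (Lemma \ref{heights}). Each height is then used $O((\rho_\Lambda-1)^{-1})$ times. The Hardy-Stein identity (Lemma \ref{HS}) converts the resulting weighted $L^2$ estimate into an $L^p$ estimate.

The individual devices have a history. Lemma \ref{HS} is the computation in P.~Stein's proof of the theorem of M.~Riesz \cite{PStein}. Lemma \ref{line} is a two-weight inequality of the kind found by Helson and Szeg\H{o} \cite{HelsonSzego} and Koosis \cite{Koosis}, and its proof is close to the one in the appendix of \cite{NVY}. The comparison of $S^{(\Lambda)}(f)$ with the gradient of the Poisson integral of $f$ is classical \cite[Chapter XV]{Zygmund}, and Lerner \cite{Lerner} also estimates one block at a time against a weight averaged at the scale of that block. What appears to be new is the use of the harmonic weight $v$ in this problem, together with Lemma \ref{heights}.

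Section \ref{background} fixes notation and proves the Hardy-Stein inequalities. Section \ref{proofH} contains the proof of Theorem \ref{thmH} and recalls why it is optimal. Theorem \ref{thmL} is deduced in Section \ref{proofL}, and Section \ref{variants} records two variants.

\section{Notation and Background}\label{background}

\subsection{Notation}
Integrals over $\T=\mathbb R/2\pi\mathbb Z$ and the norms $\|\cdot\|_p$ refer to normalised Lebesgue measure on $\T$. The spectrum of a function is the support of its Fourier transform. A function on $\T$ is \emph{analytic} if its spectrum contains no negative integer, and $H^p_A(\T)$ consists of the analytic functions in $L^p(\T)$. We write $\N=\{1,2,\dots\}$, and $|\cdot|$ is the Euclidean norm on $\C^N$. The symbols $\lesssim$, $\gtrsim$ and $\sim$ hide absolute constants.

\subsection{Poisson integrals}
We identify a smooth function $\phi:\T\to\C^N$ with its harmonic extension to the half-plane $\{z=x+it:t\ge0\}$, given by
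$$
\phi(x+it)=\phi_t(x):=\sum_{n\in\mathbb Z}e^{-|n|t}\widehat\phi(n)e^{inx}.
$$
The extension is holomorphic when $\phi$ is analytic. We have $\phi_{s+t}=P_s*\phi_t$, where $P_s(y)=s/(\pi(s^2+y^2))$ and the convolution is over $\mathbb R$. The kernel $P_s$ is an even probability density, and $P_{3s}\le3P_s$. We write $|\nabla\phi|^2=|\partial_x\phi|^2+|\partial_t\phi|^2$ and
$$
\int\Phi\,d\mu:=\int_0^\infty\Big(\int_\T\Phi(\cdot+it)\Big)\,t\,dt .
$$

\subsection{The Hardy-Stein inequalities}

\begin{lemma}\label{HS}
Let $1<p<2$ and let $G:\T\to\C^N$ be smooth, with $|G|\ge1$ throughout the half-plane. Put $E(G):=p\int|\nabla G|^2|G|^{p-2}\,d\mu$. Then
$$
\kappa\,E(G)\le\|G\|_p^p-|\widehat G(0)|^p\le E(G)
$$
holds with $\kappa=p-1$. If $G$ is analytic, it also holds with $\kappa=1/2$.
\end{lemma}

\begin{proof}
Let $L=\partial_x^2+\partial_t^2$ and $M(t)=\int_\T|G_t|^p$. By periodicity, $M''(t)$ is the mean of $L|G|^p$ on the line at height $t$. As $t\to\infty$, $M(t)\to|\widehat G(0)|^p$ and $M'(t)\to0$ exponentially. Integration by parts therefore gives
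$$
\|G\|_p^p-|\widehat G(0)|^p=\int_0^\infty M''(t)\,t\,dt=\int L|G|^p\,d\mu .
$$
Since $L|G|^2=2|\nabla G|^2$, the chain rule gives
$$
L|G|^p=p|G|^{p-2}\Big(|\nabla G|^2-(2-p)\big|\nabla|G|\big|^2\Big).
$$
The first claim follows from $0\le\big|\nabla|G|\big|^2\le|\nabla G|^2$. If $G$ is analytic, its derivative in every unit direction has length $|G'|$. Hence $\big|\nabla|G|\big|^2\le|G'|^2=\frac12|\nabla G|^2$, which gives the second claim.
\end{proof}

\section{Proof of Theorem \ref{thmH}}\label{proofH}

Let $m:=\lceil2/(\rho_\Lambda-1)\rceil$, so that $m+1\le4/(\rho_\Lambda-1)$. Since $\rho_\Lambda^m\ge1+m(\rho_\Lambda-1)\ge3$, we have
\begin{equation}\label{gap}
\lambda_{j+m}\ge3\lambda_j\qquad(j\ge0).
\end{equation}
This is the only property of $\Lambda$ that we shall use.

If $f^{(k)}\to f$ in $L^p(\T)$, then $\Delta_jf^{(k)}\to\Delta_jf$ uniformly for each $j$, so $S^{(\Lambda)}(f)\le\liminf_kS^{(\Lambda)}(f^{(k)})$. By Fej\'er's theorem and Fatou's lemma, it therefore suffices to consider a trigonometric polynomial $f$, and we may assume that $\|f\|_p=1$. With Theorem \ref{thmL} in mind, we allow two cases: either $f$ is analytic and $\kappa:=1/2$, or $f$ is arbitrary and $\kappa:=p-1$.

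Let $u$ be the harmonic extension of the smooth function $(1+|f|^2)^{1/2}$ on $\T$, and let $F(z):=\widehat u(0)+2\sum_{n\ge1}\widehat u(n)e^{inz}$, so that $\re F=u$. Then $\|u\|_p^p\le2$, and the triangle inequality for $P_t*(1,f)$ gives
\begin{equation}\label{majorant}
|F|\ge u\ge(1+|f|^2)^{1/2}
\end{equation}
throughout the half-plane. Apply the lower bound in Lemma \ref{HS} to $G=u$ and to $G=(1,f)$. In both cases $\|G\|_p^p-|\widehat G(0)|^p\le1$. Using \eqref{majorant} and $p<2$, we obtain
\begin{equation}\label{energy}
p\int|\nabla u|^2u^{p-2}\,d\mu\le\frac1{p-1},
\qquad
p\int|\nabla f|^2u^{p-2}\,d\mu\le\frac1\kappa .
\end{equation}

Now define, with the principal branch of the power,
$$
V:=F^{p-2},\qquad v:=\re V .
$$
Since $\re F\ge1$, $V$ is a holomorphic function of $e^{iz}$ in the unit disc, smooth up to the boundary. It is thus the extension of a smooth analytic function on $\T$. Put $\theta=\arg F\in(-\pi/2,\pi/2)$ and $\alpha=2-p\in(0,1)$. The concavity of the cosine and the inequality of arithmetic and geometric means give
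$$
\cos\alpha\theta\ge\alpha\cos\theta+(1-\alpha)\ge\max\{p-1,(\cos\theta)^\alpha\}.
$$
As $v=|V|\cos\alpha\theta$ and $u^{p-2}=|V|(\cos\theta)^{-\alpha}$, this shows that
\begin{equation}\label{weight}
v\ge(p-1)|F|^{p-2}>0,\qquad|V|^2\le v\,u^{p-2}.
\end{equation}

We first estimate one projection on one horizontal line.

\begin{lemma}\label{line}
If $g$ is an analytic trigonometric polynomial, $j\ge0$ and $t>0$, then
$$
\int_\T|\Delta_jg_t|^2v_t\le4\int_\T|g_t|^2u_t^{p-2}.
$$
\end{lemma}

\begin{proof}
Fix an integer $n$ and let $h$ be the part of $g_t$ with frequencies in $[n,\infty)$. Then $hV_t$ has spectrum in $[n,\infty)$, so it is orthogonal to $g_t-h$. By \eqref{weight} and the Cauchy-Schwarz inequality,
$$
\int_\T|h|^2v_t=\re\int_\T hV_t\,\overline h=\re\int_\T hV_t\,\overline{g_t}
\le\Big(\int_\T|h|^2v_t\Big)^{1/2}\Big(\int_\T|g_t|^2u_t^{p-2}\Big)^{1/2}.
$$
Thus $\int_\T|h|^2v_t\le\int_\T|g_t|^2u_t^{p-2}$. The lemma follows because $\Delta_jg_t$ is the difference of two such functions $h$.
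\end{proof}

Next we locate the heights that matter for a block of arbitrary length.

\begin{lemma}\label{heights}
If $0\le a\le b<\infty$ and $h$ has spectrum in $[a,b]\cap\N$, then
$$
\int|h|^2v\,d\mu\le48\int\big(e^{-2at}-e^{-6bt}\big)|h|^2v\,d\mu .
$$
\end{lemma}

\begin{proof}
Put $Q(t)=\int_\T|h_t|^2v_t$. It decays exponentially, since $\widehat h(0)=0$ and $v$ is bounded. The frequencies of $e^{-iax}h$ are non-negative and those of $e^{-ibx}h$ are non-positive, so a comparison of coefficients gives
$$
e^{-iax}h_{2t}=e^{-at}\,P_t*(e^{-iax}h_t),
\qquad
e^{-ibx}h_t=e^{3bt}\,P_{3t}*(e^{-ibx}h_{4t}).
$$
By the Cauchy-Schwarz inequality,
$$
|h_{2t}|^2\le e^{-2at}\,P_t*|h_t|^2,\qquad|h_t|^2\le e^{6bt}\,P_{3t}*|h_{4t}|^2 .
$$
Integrate the first inequality against $v_{2t}$ and the second against $v_t$, and move the convolutions onto the weights. Since $P_t*v_{2t}=v_{3t}\le3v_t$ and $P_{3t}*v_t=v_{4t}$, we get $Q(2t)\le3e^{-2at}Q(t)$ and $Q(t)\le e^{6bt}Q(4t)$. Therefore
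$$
\tfrac13Q(2t)-Q(4t)\le\big(e^{-2at}-e^{-6bt}\big)Q(t).
$$
Integrate this against $t\,dt$ and note that $\frac1{12}-\frac1{16}=\frac1{48}$.
\end{proof}

We now sum over the blocks. By \eqref{gap} and telescoping,
$$
\sum_{j\ge0}\big(e^{-2\lambda_{j-1}t}-e^{-6\lambda_jt}\big)
\le\sum_{j\ge0}\big(e^{-2\lambda_{j-1}t}-e^{-2\lambda_{j+m}t}\big)\le m+1\qquad(t>0),
$$
and all the terms are non-negative. Let $g$ be a trigonometric polynomial with spectrum in $\N$. Applying Lemma \ref{heights} to $h=\Delta_jg$ with $[a,b]=[\lambda_{j-1},\lambda_j]$, and then Lemma \ref{line}, we obtain
\begin{equation}\label{blocks}
\sum_{j\ge0}\int|\Delta_jg|^2v\,d\mu\le192(m+1)\int|g|^2u^{p-2}\,d\mu .
\end{equation}
Let $\partial=\frac12(\partial_x-i\partial_t)$. Both $\partial f$ and $\partial\overline f$ have spectrum in $\N$. Since $\Delta_j$ commutes with $\partial$ and with complex conjugation,
$$
|\nabla f|^2=2|\partial f|^2+2|\partial\overline f|^2,
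\qquad
|\nabla\Delta_jf|^2=2|\Delta_j\partial f|^2+2|\Delta_j\partial\overline f|^2 .
$$
Define $\tau\in(0,1)$ by $\tau^2=\kappa/(192(m+1))$. Then \eqref{blocks} for $g=\partial f$ and $g=\partial\overline f$, followed by \eqref{energy}, gives
\begin{equation}\label{gradients}
p\,\tau^2\sum_{j\ge0}\int|\nabla\Delta_jf|^2v\,d\mu\le\kappa\,p\int|\nabla f|^2u^{p-2}\,d\mu\le1 .
\end{equation}

To return to the boundary, consider
$$
G:=(F,\ \tau\Delta_0f,\ \tau\Delta_1f,\ \dots),
$$
which has only finitely many non-zero components. We have $|G|\ge|F|\ge1$, so $|G|^{p-2}$ is at most $u^{p-2}$ by \eqref{majorant} and at most $v/(p-1)$ by \eqref{weight}. As $|\nabla F|^2=2|\nabla u|^2$, estimates \eqref{energy} and \eqref{gradients} give
$$
E(G)\le2p\int|\nabla u|^2u^{p-2}\,d\mu+\frac{p\,\tau^2}{p-1}\sum_{j\ge0}\int|\nabla\Delta_jf|^2v\,d\mu\le\frac3{p-1}.
$$
Also $|\widehat G(0)|^p\le\widehat u(0)^p+|\widehat f(0)|^p\le3$. The upper bound in Lemma \ref{HS} now yields
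$$
\big\|\tau S^{(\Lambda)}(f)\big\|_p^p\le\|G\|_p^p\le3+\frac3{p-1}\le\Big(\frac6{p-1}\Big)^p .
$$
Since $6\sqrt{192}<84$, we have proved that
\begin{equation}\label{final}
\big\|S^{(\Lambda)}(f)\big\|_p\le\frac{84}{p-1}\Big(\frac{m+1}{\kappa}\Big)^{1/2}\|f\|_p .
\end{equation}
For analytic $f$ we take $\kappa=1/2$. As $m+1\le4/(\rho_\Lambda-1)$ and $84\sqrt8<240$, Theorem \ref{thmH} follows. \qed

\subsection{Optimality of Theorem \ref{thmH}}\label{sharp}
For completeness, here is a form of the example in \cite{Bakas}. Let $N\ge3$, $M=N^2$ and $p=1+1/\log N$. Put $\lambda_j=M+jN$ for $0\le j\le N$ and $\lambda_{j+1}=2\lambda_j$ for $j\ge N$, so that $\rho_\Lambda-1=1/(2N-1)$. With $K_M(x)=\sum_{|n|<M}(1-|n|/M)e^{inx}$ the Fej\'er kernel, let
$$
f(x)=e^{2iMx}\big(2K_{2M}(x)-K_M(x)\big).
$$
This polynomial is analytic, with $\|f\|_1\le3$ and $\|f\|_\infty\le3M$. Hence $\|f\|_p\le3M^{p-1}=3e^2$. Since $\widehat f=1$ on $[M,3M]$, each of $\Delta_1f,\dots,\Delta_Nf$ has modulus $|\sum_{n=1}^Ne^{inx}|$. Consequently
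$$
\big\|S^{(\Lambda)}(f)\big\|_p\ge\big\|S^{(\Lambda)}(f)\big\|_1\gtrsim N^{1/2}\log N\sim\frac1{p-1}(\rho_\Lambda-1)^{-1/2}.
$$

\section{Proof of Theorem \ref{thmL}}\label{proofL}

Estimate \eqref{final} was also proved for arbitrary $f$ with $\kappa=p-1$. Together with $m+1\le4/(\rho_\Lambda-1)$, this is Theorem \ref{thmL}. \qed

\medskip

In the example of Subsection \ref{sharp} we have $(p-1)^{-3/2}(\rho_\Lambda-1)^{-r}\sim N^r\log^{3/2}N$ for $0\le r\le1/2$. Letting $N\to\infty$ shows that the exponent $r=1/2$ cannot be lowered in Theorem \ref{thmL} either.

\section{Variants}\label{variants}

The two extensions below are also due to Bakas \cite{Bakas}. Both follow from the argument of Section \ref{proofH}.

\subsection{Finite unions of lacunary sequences}
Suppose that
$$
\sigma_\Lambda:=\sup_{k\in\N}\#\big(\Lambda\cap[2^{k-1},2^k]\big)<\infty .
$$
The interval $[\lambda_j,3\lambda_j)$ is covered by three intervals of the form $[2^{k-1},2^k]$, so \eqref{gap} holds with $m=3\sigma_\Lambda$. By \eqref{final}, Theorems \ref{thmH} and \ref{thmL} hold for such $\Lambda$ with $\sigma_\Lambda^{1/2}$ in place of $(\rho_\Lambda-1)^{-1/2}$.

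\subsection{Higher dimensions}
The proof of \eqref{final} remains valid, with the same constant, when $f$ takes values in $\C^N$. The functions $u$, $F$ and $v$ are still scalar, and one applies \eqref{blocks} to each component of $\partial f$ and $\partial\overline f$.

Now let $\Lambda_1,\dots,\Lambda_d$ satisfy \eqref{gap} with $m_1,\dots,m_d$, and let $S^{(\Lambda_1,\dots,\Lambda_d)}$ be the square function on $\T^d$ formed from the tensor products of their projections. Applying the vector-valued form of \eqref{final} in one variable at a time and using Fubini's theorem, we get
$$
\big\|S^{(\Lambda_1,\dots,\Lambda_d)}(f)\big\|_{L^p(\T^d)}
\le\Big(\frac{84}{(p-1)\sqrt\kappa}\Big)^d\,\prod_{n=1}^d(m_n+1)^{1/2}\;\|f\|_{L^p(\T^d)} .
$$
Here $\kappa=p-1$ for general $f$, and one may take $\kappa=1/2$ if $f$ is analytic in each variable.

\end{document}
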